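\documentclass[10pt,reqno]{amsart}
\usepackage{a4wide}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{eucal}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\IS}{\mathbb{S}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\cP}{\mathcal{P}_{K_0}}
\newcommand{\Cut}{\mathscr{C}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Vol}{Vol}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Poincar\'e series for analytic convex bodies: a short proof]{A short proof of the continuation of Poincar\'e series for analytic convex bodies}
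\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dang, Guedes Bonthonneau, L\'eautaud and Rivi\`ere showed that the Poincar\'e series of two analytic strictly convex bodies continues across the imaginary axis, outside explicit cuts. We give a short elementary proof of their theorem. Along each meridian of the sphere of normals, the height functions of the two bodies vary in the same direction. It follows that a single contour deformation continues every Fourier mode of the series, with a bound that is uniform in the frequency. The Poisson formula then concludes the proof. The same coordinates give the form of the singularities at the branching points.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Setting and main results}
Fix $d\geq2$. We work with the following class of subsets of $\R^d$.

\begin{definition}\label{d:body}
An \emph{analytic strictly convex body} is a compact convex set with nonempty interior whose boundary is a real-analytic hypersurface with positive principal curvatures.
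\end{definition}

Let $K$ be such a body, with $0\in\mathring K$, and let $K_0$ be a nonempty compact convex set. The Finsler distance from $K_0$ to a point $x$, for the metric with unit ball $K$, is
\[
d_K(K_0,x):=\inf\{t>0:\ x\in K_0+tK\}.
\]
The distances from $K_0$ to the points of the lattice $2\pi\Z^d$ are encoded in the \emph{Poincar\'e series}
\[
\cP(s):=\sum_{x\in2\pi\Z^d\setminus K_0}e^{-s\,d_K(K_0,x)},\qquad s\in\C_+:=\{\Re s>0\}.
\]
Its continuation outside $\C_+$ is governed by the support function $h_K(\xi):=\max_{x\in K}\xi\cdot x$, through the set
\[
\Lambda_K:=\{ih_K(\xi):\ \xi\in\Z^d\setminus\{0\}\}\cup\{-ih_K(-\xi):\ \xi\in\Z^d\setminus\{0\}\}.
\]
Since $\Z^d=-\Z^d$, this set equals $\{\pm ih_K(\xi):\ \xi\in\Z^d\setminus\{0\}\}$. We write $\R_-=(-\infty,0]$. Our purpose is to give a short proof of the following theorem of Dang, Guedes Bonthonneau, L\'eautaud and Rivi\`ere~\cite[Theorem~1.2]{DGLR}.

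\begin{theorem}\label{t:main1}
Let $K$ be an analytic strictly convex body with $0\in\mathring K$, and let $K_0$ be a point or an analytic strictly convex body. There is $\delta_0>0$ with the following properties.
\begin{enumerate}
\item\label{i:sector} The function $\cP$ has a meromorphic extension to
\[
\{\Re s>-\delta_0(1+|\Im s|)\}\setminus(\Lambda_K+\R_-).
\]
\item\label{i:sym} If $K=-K$ and $0<\delta\leq\delta_0$, then $\cP$ has a meromorphic extension to the set $\C\setminus\bigcup_{\xi\in\Z^d\setminus\{0\}}h_K(\xi)\Cut$, which is connected. Here
\begin{equation}\label{e:C}
\Cut:=[i,i-\delta]\cup[i-\delta,-i-\delta]\cup[-i-\delta,-i].
\end{equation}
\item\label{i:pole} The only pole of these extensions is $s=0$, and
\[
\cP(s)-\frac1{(2\pi)^d}\sum_{\ell=1}^d\frac{\ell!\,V_{d-\ell}(K_0,K)}{s^\ell}
\]
is holomorphic near $0$, where $\Vol(K_0+tK)=\sum_{\ell=0}^dV_{d-\ell}(K_0,K)\,t^\ell$ for $t>0$.
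\end{enumerate}
\end{theorem}

We also recover the description of the branching points in~\cite[Theorem~1.3]{DGLR}. Logarithms and fractional powers are always the principal ones.

\begin{theorem}\label{t:main2}
In Theorem~\ref{t:main1}, one can choose $\delta_0$ so that the following also holds. For each $\lambda\in\Lambda_K$, there are $\delta_\lambda>0$ and holomorphic functions $f,g$ on
\[
\Omega_\lambda:=\{|\Re s|<\delta_0(1+|\Im s|),\ |\Im(s-\lambda)|<\delta_\lambda\}
\]
such that $\cP(s)$ is given on $\Omega_\lambda\setminus(\lambda+\R_-)$ by
\begin{equation}\label{e:form}
\begin{cases}
(s-\lambda)^{-\frac{d+1}2}f(s)+g(s)&\text{if $d$ is even},\\[2pt]
(s-\lambda)^{-\frac{d+1}2}f(s)+\ln(s-\lambda)\,g(s)&\text{if $d$ is odd}.
\end{cases}
\end{equation}
\end{theorem}

\begin{remark}\label{r:domain}
The set $\Omega_\lambda$ of~\cite{DGLR} agrees with ours in $\{\Re s\leq0\}$, where the continuation takes place, but it is unbounded to the right. Some bound on the right is necessary: Appendix~\ref{a:example} gives an example where $f$ has a pole at $\lambda+1$. This correction has no effect on Theorem~\ref{t:main1}.
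\end{remark}

\subsection{Remarks on earlier work}
In negative curvature, Poincar\'e series continue meromorphically; see Huber~\cite{Hub} for hyperbolic surfaces and Dang and Rivi\`ere~\cite{DR} for variable curvature. For smooth convex bodies on flat tori, Dang, L\'eautaud and Rivi\`ere~\cite{DLR} extended the series up to the imaginary axis and identified its singularities there. The only earlier proof of Theorem~\ref{t:main1} that we know of is that of~\cite{DGLR}.

That proof starts from a representation of $\cP$ by de Rham currents on the unit tangent bundle, taken from~\cite{DLR}, and treats two frequency ranges separately. Low frequencies are handled by continuing the resolvent of a multiplication operator on the sphere. This uses a scale of analytic norms, bounds on iterated Lie derivatives, and an analytic Morse lemma with parameters in dimension $d-1$. High frequencies require a second contour, an analyticity radius chosen according to the point of the contour, and a cutoff to large times that absorbs an exponentially growing factor. The present proof avoids these steps, and it needs the Morse lemma only in one variable, where it amounts to taking a square root. The theorem on general multiplication operators~\cite[Theorem~1.5]{DGLR} is neither used nor reproved here.

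Several of our ingredients are borrowed. The integrals~\eqref{e:modes} over the sphere are those of~\cite{DLR} and~\cite[\S2.3]{DGLR}, although we reach them by an ordinary change of variables. Three-sided contours are used in~\cite[\S\S4--5]{DGLR}. The factorization and the subtraction in Section~\ref{s:endpoints} correspond to~\cite[\S\S4.5--4.6]{DGLR}. The Poisson formula is the classical tool for counting lattice points in convex bodies~\cite{Hla,Her}, and differentiating a series to make it converge is familiar from partial fraction expansions. Changes of variable that normalize two critical points at once are standard in asymptotic analysis; compare~\cite{CFU}. What we add is the reduction to meridians and the sign property of Lemma~\ref{l:sign}, which removes the exponential growth altogether.

\subsection{Sketch of the proofs}
Let $\bv(\theta)$ and $\bv_0(\theta)$ be the points of $K$ and $K_0$ with outward normal $\theta$. The Poisson formula leads to integrals of the form
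\[
\int_{\IS^{d-1}}\frac{e^{i\xi\cdot\bv_0(\theta)}}{s-i\xi\cdot\bv(\theta)}\,a(\theta)\,d\theta,\qquad\xi\in\Z^d.
\]
We parametrize each meridian from $\xi/|\xi|$ to $-\xi/|\xi|$ by $\beta\in[0,\pi]$, in such a way that $\xi\cdot\bv$ is an affine function of $u=\cos\beta$. Pushing $u$ into the upper half-plane moves the cut in the variable $s$ to the left. On the meridian, $\xi\cdot\bv_0$ is either constant or a function of $u$ with positive derivative. Its imaginary part therefore becomes nonnegative, and the exponential stays bounded by $1$. After $d$ derivatives in $s$, the deformed integral is $O(|\xi|^{-d-1})$, which is summable.

\subsection{Organization of the article}
Section~\ref{s:modes} introduces the Fourier modes, states two propositions about them, and deduces both theorems. Section~\ref{s:meridians} proves the first proposition and so completes the proof of Theorem~\ref{t:main1}. Section~\ref{s:endpoints} proves the second, which is needed only for Theorem~\ref{t:main2}. Appendix~\ref{a:example} contains the example announced in Remark~\ref{r:domain}.

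\section{Reducing the Poincar\'e series to its Fourier modes}\label{s:modes}

\subsection{Normal coordinates outside $K_0$}
We use the following textbook facts~\cite[\S2.5]{Sch}. If $L$ is as in Definition~\ref{d:body}, its Gauss map $\partial L\to\IS^{d-1}$ is a diffeomorphism, with inverse $\theta\mapsto\nabla h_L(\theta)$. The symmetric matrix $\nabla^2h_L(\theta)$ annihilates $\theta$ and is positive definite on $\theta^\perp$. By the analytic inverse function theorem, $\nabla h_L$ is analytic on $\R^d\setminus\{0\}$, and so is $h_L$.

From now on, $K$ and $K_0$ are as in Theorem~\ref{t:main1}, and we set
\[
h:=h_K,\quad h_0:=h_{K_0},\quad\bv:=\nabla h,\quad\bv_0:=\nabla h_0,\quad\rho:=d_K(K_0,\cdot),\quad c:=\min_{\IS^{d-1}}h>0.
\]
If $K_0$ is a point, then $\bv_0$ is constant and $\nabla^2h_0=0$. The function $\rho$ is continuous, vanishes exactly on $K_0$, and is comparable to $|x|$ at infinity.

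For $t>0$, the level set $\{\rho=t\}$ is the boundary of $K_0+tK$. On this body, the linear form $x\mapsto\theta\cdot x$ is maximal only at
\[
\Phi(t,\theta):=\bv_0(\theta)+t\bv(\theta).
\]
Every boundary point lies on a supporting hyperplane, so it equals $\Phi(t,\theta)$ for some $\theta\in\IS^{d-1}$. This $\theta$ is unique, because the point belongs to the smooth body $\bv_0(\theta)+tK\subset K_0+tK$. Thus $\Phi$ is a bijection from $(0,\infty)\times\IS^{d-1}$ onto $\R^d\setminus K_0$. Since $\theta\cdot\bv(\theta)=h(\theta)$, its Jacobian is
\[
h(\theta)\det\Big(\big(\nabla^2h_0(\theta)+t\nabla^2h(\theta)\big)\big|_{\theta^\perp}\Big)=:\sum_{\ell=0}^{d-1}a_\ell(\theta)\,t^\ell .
\]
It is positive, and the functions $a_\ell$ are analytic on $\IS^{d-1}$.

For $\xi\in\Z^d$ and $s\in\C_+$, define the \emph{Fourier mode}
\[
M_\xi(s):=\int_{\R^d\setminus K_0}e^{-s\rho(x)+i\xi\cdot x}\,dx.
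\]
Substituting $x=\Phi(t,\theta)$ and integrating in $t$ gives
\begin{equation}\label{e:modes}
M_\xi=\sum_{\ell=0}^{d-1}(-\partial_s)^\ell I_{\ell,\xi},\qquad I_{\ell,\xi}(s):=\int_{\IS^{d-1}}\frac{e^{i\xi\cdot\bv_0(\theta)}}{s-i\xi\cdot\bv(\theta)}\,a_\ell(\theta)\,d\theta.
\end{equation}
The zero mode is explicit:
\begin{equation}\label{e:zero}
M_0(s)=\int_0^\infty e^{-st}\frac{d}{dt}\Vol(K_0+tK)\,dt=\sum_{\ell=1}^d\frac{\ell!\,V_{d-\ell}(K_0,K)}{s^\ell}.
\end{equation}

\subsection{Main technical results on $M_\xi$}
For $\xi\neq0$, the range of $\xi\cdot\bv$ is the interval $[-h(-\xi),h(\xi)]$. Its midpoint and half-length are
\[
m(\xi):=\frac{h(\xi)-h(-\xi)}2,\qquad w(\xi):=\frac{h(\xi)+h(-\xi)}2\geq c|\xi|.
\]
Given $\delta\in(0,1]$, and with $\Cut$ as in~\eqref{e:C}, we define the cut
\[
\Cut_\xi:=im(\xi)+w(\xi)\Cut,\qquad\text{with endpoints}\quad\lambda_\pm(\xi):=\pm ih(\pm\xi).
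\]
It has two horizontal sides, contained in $\lambda_\pm(\xi)+\R_-$, and one vertical side, contained in $\{\Re s=-\delta w(\xi)\}$. In particular,
\begin{equation}\label{e:far}
\Cut_\xi\subset\{|s|\geq c\delta|\xi|\}.
\end{equation}

\begin{proposition}[Continuation of the modes]\label{p:cont}
There is $\delta_1\in(0,1]$ such that, for all $\delta\in(0,\delta_1]$ and $\xi\in\Z^d\setminus\{0\}$, the function $M_\xi$ extends holomorphically to $\C\setminus\Cut_\xi$ and satisfies
\begin{equation}\label{e:bound}
|\partial_s^dM_\xi(s)|\leq C_\delta|\xi|^{-d-1}\qquad\text{for }|s|\leq c\delta|\xi|/2.
\end{equation}
The constant $C_\delta$ does not depend on $\xi$.
\end{proposition}

\begin{proposition}[Singularities of the modes]\label{p:sing}
The number $\delta_1$ can be chosen so that the following also holds. For $\xi\in\Z^d\setminus\{0\}$ and $\lambda\in\{\lambda_+(\xi),\lambda_-(\xi)\}$, there are a neighborhood $U$ of the segment $\lambda+[-\delta_1w(\xi),\delta_1w(\xi)]$ and holomorphic functions $f,g$ on $U$ such that $M_\xi$ is given by~\eqref{e:form} on $U\cap\C_+$.
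\end{proposition}

\subsection{Summing the modes: end of the proof of Theorems~\ref{t:main1} and~\ref{t:main2}}

\begin{lemma}\label{l:sum}
Let $\delta\in(0,\delta_1]$. For every $N\geq1$, the function
\[
R_N:=\cP-(2\pi)^{-d}\sum_{|\xi|<N}M_\xi
\]
extends holomorphically to the disc $D_N:=\{|s|<c\delta N/2\}$. Moreover, $\cP-(2\pi)^{-d}M_0$ extends holomorphically to $\C\setminus\bigcup_{\xi\neq0}\Cut_\xi$.
\end{lemma}

\begin{proof}
Fix $s\in\C_+$. The function $F:=(-\rho)^de^{-s\rho}$ is continuous on $\R^d$, vanishes on $K_0$, and decays exponentially. Its periodization $\sum_{n\in\Z^d}F(x+2\pi n)$ is therefore continuous, and the coefficient of $e^{-i\xi\cdot x}$ in its Fourier series is $(2\pi)^{-d}\partial_s^dM_\xi(s)$. These coefficients are absolutely summable, because~\eqref{e:bound} applies to all but finitely many $\xi$. Hence the periodization equals its Fourier series everywhere. At $x=0$, this reads
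\[
\partial_s^d\cP(s)=(2\pi)^{-d}\sum_{\xi\in\Z^d}\partial_s^dM_\xi(s).
\]
Thus $\partial_s^dR_N=(2\pi)^{-d}\sum_{|\xi|\geq N}\partial_s^dM_\xi$ on $\C_+$. By~\eqref{e:bound}, this series of holomorphic functions converges uniformly on $D_N$. Take a $d$-fold primitive of its sum on $D_N$. It differs from $R_N$ by a polynomial on the half-disc $D_N\cap\C_+$, which proves the first claim.

We now extend $\cP-(2\pi)^{-d}M_0$ to $D_N\setminus\bigcup_{\xi\neq0}\Cut_\xi$ by the formula $R_N+(2\pi)^{-d}\sum_{0<|\xi|<N}M_\xi$. These extensions are compatible. Indeed, for $N'>N$, the identity $R_N-R_{N'}=(2\pi)^{-d}\sum_{N\leq|\xi|<N'}M_\xi$ holds on $D_N\cap\C_+$, hence on $D_N$. The second claim follows, since the discs $D_N$ exhaust $\C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main1}]
Set $\delta_0:=\delta_1/(2+c^{-1})$. For $\xi\in\Z^d\setminus\{0\}$ we have $w(\xi)\geq c$, so that
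\begin{equation}\label{e:delta0}
|\Im s|\leq2w(\xi)\quad\Longrightarrow\quad\delta_0(1+|\Im s|)\leq\delta_1w(\xi).
\end{equation}
Take $\delta=\delta_1$. On $\Cut_\xi$ we have $|\Im s|<2w(\xi)$, so its vertical side does not meet $\{\Re s>-\delta_0(1+|\Im s|)\}$. Its horizontal sides lie in $\Lambda_K+\R_-$. Hence Lemma~\ref{l:sum} and~\eqref{e:zero} give Item~\eqref{i:sector}.

If $K=-K$, then $\Cut_\xi=h(\xi)\Cut$, and Lemma~\ref{l:sum} gives the extension in Item~\eqref{i:sym} for every $\delta\leq\delta_1$. The curves $t\Cut$, $t>0$, partition $\{\Re s\leq0\}\setminus\{0\}$. Any point of this set outside the cuts can thus be joined to the imaginary axis along its own curve, and from there to $\C_+$, without meeting a cut. The origin is joined to $\C_+$ along the real axis. This proves connectedness.

Item~\eqref{i:pole} follows from Lemma~\ref{l:sum} and~\eqref{e:zero}. The origin is indeed a pole, as $V_0(K_0,K)=\Vol(K)>0$.
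\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main2}]
Keep the same $\delta_0$, take $\delta=\delta_1$, and let $X$ be the finite set of $\xi\neq0$ such that $\lambda$ is an endpoint of $\Cut_\xi$. Choose $\delta_\lambda>0$ smaller than the distance from $\lambda$ to the other points of the locally finite set $\Lambda_K\cup\{0\}$. Then $\Omega_\lambda$ avoids $0$ and all the cuts $\Cut_\xi$ with $\xi\notin X$. By Lemma~\ref{l:sum} with $N$ large, $\cP-(2\pi)^{-d}\sum_{\xi\in X}M_\xi$ extends holomorphically to the bounded set $\Omega_\lambda$.

For $\xi\in X$ we have $|\lambda|<2w(\xi)$. By~\eqref{e:delta0}, after decreasing $\delta_\lambda$, the set $\Omega_\lambda$ lies in each of the finitely many neighborhoods $U$ given by Proposition~\ref{p:sing}. Functions of the form~\eqref{e:form} make up a vector space that contains all holomorphic functions. So $\cP$ has this form on $\Omega_\lambda\cap\C_+$, and then on the connected set $\Omega_\lambda\setminus(\lambda+\R_-)$.
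\end{proof}

\section{Deforming the meridians and proof of Proposition~\ref{p:cont}}\label{s:meridians}

\subsection{A parametrization of the meridians}
Let $\mathcal F$ be the compact analytic manifold of orthonormal pairs $(\omega,\eta)$ in $\R^d$. Each pair defines a great circle
\[
\theta(\alpha):=\omega\cos\alpha+\eta\sin\alpha,\qquad\alpha\in\R.
\]
We have $\omega=\theta\cos\alpha-\theta'\sin\alpha$, and the Hessians of $h$ and $h_0$ at $\theta$ annihilate $\theta$. This gives the two identities on which the proof rests:
\begin{equation}\label{e:key}
\partial_\alpha\big(\omega\cdot\bv(\theta)\big)=-r\sin\alpha,\qquad\partial_\alpha\big(\omega\cdot\bv_0(\theta)\big)=-r_0\sin\alpha,
\end{equation}
where $r:=\theta'\cdot\nabla^2h(\theta)\theta'$ and $r_0:=\theta'\cdot\nabla^2h_0(\theta)\theta'$. The function $r$ is positive. The function $r_0$ is positive if $K_0$ is a body, and identically zero if $K_0$ is a point.

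\begin{lemma}\label{l:cos}
There is an analytic function $\alpha(\beta)=\alpha(\beta;\omega,\eta)$ on $\R\times\mathcal F$ such that $\partial_\beta\alpha>0$, $\alpha(k\pi)=k\pi$ for $k\in\Z$, and
\begin{equation}\label{e:cos}
\omega\cdot\bv\big(\theta(\alpha(\beta))\big)=m(\omega)+w(\omega)\cos\beta.
\end{equation}
It satisfies $\alpha(\beta+2\pi)=\alpha(\beta)+2\pi$ and $\alpha(-\beta;\omega,-\eta)=-\alpha(\beta;\omega,\eta)$.
\end{lemma}

\begin{proof}
Let $u(\alpha):=\big(\omega\cdot\bv(\theta(\alpha))-m(\omega)\big)/w(\omega)$. Then $u(k\pi)=(-1)^k$, and $u'$ does not vanish outside $\pi\Z$ by~\eqref{e:key}. So there is a unique increasing homeomorphism $\alpha\mapsto\beta$ of $\R$ that fixes each point of $\pi\Z$ and satisfies $\cos\beta=u(\alpha)$. For $\alpha\notin\pi\Z$ we have $|u|<1$, so $\beta$ is analytic in $(\alpha,\omega,\eta)$ there, with $\partial_\alpha\beta>0$.

Near $\alpha=k\pi$, \eqref{e:key} gives $1-(-1)^ku=2(\alpha-k\pi)^2p$, where $p$ is positive and analytic in $(\alpha,\omega,\eta)$. Since $1-(-1)^k\cos\beta=2\sin^2\frac{\beta-k\pi}2$, we get
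\[
\beta=k\pi+2\arcsin\big((\alpha-k\pi)\sqrt p\big).
\]
Hence $\beta$ is analytic with $\partial_\alpha\beta>0$ everywhere, and its inverse $\alpha(\beta)$ is analytic on $\R\times\mathcal F$. The last two identities follow from uniqueness, because $\theta$ is unchanged by $\alpha\mapsto\alpha+2\pi$ and by $(\alpha,\eta)\mapsto(-\alpha,-\eta)$.
\end{proof}

From now on we substitute $\alpha=\alpha(\beta)$, and we set
\[
\psi:=\omega\cdot\bv_0(\theta),\qquad q:=r_0/r,\qquad b_\ell:=a_\ell(\theta)\,(\sin\alpha)^{d-2}\,\partial_\beta\alpha.
\]
These functions are analytic on the compact manifold $(\R/2\pi\Z)\times\mathcal F$. Hence there is a strip $\Sigma:=\{|\Im\beta|<\eps\}$ such that they extend to bounded continuous functions on $\Sigma\times\mathcal F$, holomorphic and $2\pi$-periodic in $\beta$. For real $\beta$, the function $q$ is either everywhere positive or identically zero. After decreasing $\eps$, we therefore have
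\begin{equation}\label{e:psi}
\Re q\geq0\qquad\text{and}\qquad\partial_\beta\psi=w(\omega)\,q\,\partial_\beta(\cos\beta)\qquad\text{on }\Sigma\times\mathcal F.
\end{equation}
The second relation follows from~\eqref{e:key} and~\eqref{e:cos} for real $\beta$, and it extends to $\Sigma$ by analytic continuation.

Let $\xi\neq0$ and $\omega=\xi/|\xi|$. In spherical coordinates with pole $\omega$, we have $d\theta=(\sin\alpha)^{d-2}d\alpha\,d\eta$, where $\alpha\in[0,\pi]$ and $d\eta$ is the surface measure on $\IS^{d-1}\cap\omega^\perp$ (the counting measure if $d=2$). Thus~\eqref{e:modes} becomes
\begin{equation}\label{e:oneD}
I_{\ell,\xi}(s)=\int_0^\pi\frac{A_{\ell,\xi}(\beta)\,d\beta}{s-im(\xi)-iw(\xi)\cos\beta},\qquad A_{\ell,\xi}:=\int_{\IS^{d-1}\cap\omega^\perp}e^{i|\xi|\psi}\,b_\ell\,d\eta,
\end{equation}
and $A_{\ell,\xi}$ is holomorphic on $\Sigma$.

\subsection{The sign of the phase}
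The cosine maps the half-strip $\{0\leq\Re\beta\leq\pi,\ \Im\beta\leq0\}$ homeomorphically onto $\{\Im u\geq0\}$, and conformally in the interior. Denote its inverse by $\arccos$. We fix $\delta_1\in(0,1]$ so small that
\[
\arccos(Q)\subset\Sigma,\qquad\text{where}\quad Q:=[-1,1]+i[0,\delta_1].
\]

\begin{lemma}\label{l:sign}
We have $\Im\psi\geq0$ on $\arccos(Q)\times\mathcal F$. Consequently, $A_{\ell,\xi}$ is bounded on $\arccos(Q)$ uniformly in $\xi$.
\end{lemma}

\begin{proof}
The function $\Psi(u):=\psi(\arccos u)$ is continuous on $Q$ and real on $[-1,1]$. In the interior of $Q$ it is holomorphic, with $\Psi'(u)=w(\omega)q(\arccos u)$ by~\eqref{e:psi}. Therefore
\[
\partial_y\Im\Psi(x+iy)=\Re\Psi'(x+iy)\geq0.
\]
It follows that $\Im\Psi\geq0$ in the interior of $Q$, and then on $Q$ by continuity. So $|e^{i|\xi|\psi}|\leq1$ on $\arccos(Q)\times\mathcal F$, and the second claim holds because $b_\ell$ is bounded.
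\end{proof}

\subsection{Proof of Proposition~\ref{p:cont}}
Let $\delta\in(0,\delta_1]$. The polygonal path $-i\Cut$ has vertices $1$, $1+i\delta$, $-1+i\delta$, $-1$, and it lies in the convex set $Q$. Hence $\Gamma:=\arccos(-i\Cut)$ is a path from $0$ to $\pi$, homotopic to $[0,\pi]$ within $\arccos(Q)$. It does not depend on $\xi$. It has finite length, since $|\arccos'u|=|1-u^2|^{-1/2}$ is integrable along $-i\Cut$.

For $s\in\C_+$ and $\beta\in\arccos(Q)$, the denominator in~\eqref{e:oneD} has real part $\Re s+w(\xi)\Im\cos\beta>0$. By Cauchy's theorem, we may replace $[0,\pi]$ by $\Gamma$. With~\eqref{e:modes}, this gives
\[
M_\xi(s)=\sum_{\ell=0}^{d-1}\ell!\int_\Gamma\frac{A_{\ell,\xi}(\beta)\,d\beta}{\big(s-im(\xi)-iw(\xi)\cos\beta\big)^{\ell+1}}.
\]
As $\beta$ runs over $\Gamma$, the point $im(\xi)+iw(\xi)\cos\beta$ runs over $\Cut_\xi$. The right-hand side is therefore holomorphic on $\C\setminus\Cut_\xi$. If $|s|\leq c\delta|\xi|/2$, then $s$ is at distance at least $c\delta|\xi|/2$ from $\Cut_\xi$, by~\eqref{e:far}. Differentiating $d$ times and using Lemma~\ref{l:sign}, we find
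\[
|\partial_s^dM_\xi(s)|\leq C\,\mathrm{length}(\Gamma)\sum_{\ell=0}^{d-1}\Big(\frac{c\delta|\xi|}2\Big)^{-\ell-d-1},
\]
with $C$ independent of $\xi$. Since $|\xi|\geq1$, this proves~\eqref{e:bound}. \qed

\medskip
The proof of Theorem~\ref{t:main1} is now complete.

\section{Analyzing the endpoints and proof of Proposition~\ref{p:sing}}\label{s:endpoints}

Fix $\xi\neq0$ and $\ell$, and write $A,I,m,w,\lambda_\pm$ without reference to them. Write also $d-2=2k+j$, with $k\geq0$ an integer and $j\in\{0,1\}$.

\subsection{Factorizing the amplitude}
By Lemma~\ref{l:cos}, the substitution $(\beta,\eta)\mapsto(-\beta,-\eta)$ preserves $\psi$ and multiplies $b_\ell$ by $(-1)^d$. Hence $A(-\beta)=(-1)^dA(\beta)$. The factor $(\sin\alpha)^{d-2}$ makes $A$ vanish to order at least $d-2$ on $\pi\Z$. So $A(\beta)/(\sin\beta)^{d-2}$ is holomorphic, even and $2\pi$-periodic on $\Sigma$. It is therefore of the form $H(\cos\beta)$, where $H$ is holomorphic on the open set $\mathcal E:=\cos(\Sigma)$; the singularities of $H$ at $\pm1$ are removable because $H$ is bounded near them. We obtain
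\[
A(\beta)=G(\cos\beta)(\sin\beta)^j,\qquad G(u):=(1-u^2)^kH(u).
\]

\subsection{Extracting the singularity}
Put $z:=(s-im)/(iw)$. For $s\in\C_+$ with $z\in\mathcal E$, formula~\eqref{e:oneD} gives
\begin{equation}\label{e:subtract}
I(s)=G(z)J_j(s)-\frac1{iw}\int_0^\pi\frac{G(z)-G(\cos\beta)}{z-\cos\beta}(\sin\beta)^j\,d\beta,
\end{equation}
where $J_j(s):=\int_0^\pi(s-im-iw\cos\beta)^{-1}(\sin\beta)^jd\beta$. The last term of~\eqref{e:subtract} is holomorphic for $z\in\mathcal E$. The integrals $J_j$ are elementary:
\[
J_0(s)=\frac{\pi}{\sqrt{s-\lambda_+}\sqrt{s-\lambda_-}},\qquad J_1(s)=\frac{\ln(s-\lambda_-)-\ln(s-\lambda_+)}{iw},\qquad s\in\C_+.
\]

Let $\lambda=\lambda_\pm$. The map $s\mapsto z$ sends the segment $\lambda+[-\delta_1w,\delta_1w]$ onto $\pm1+i[-\delta_1,\delta_1]$. This set lies in $\mathcal E$, because $\mathcal E$ contains $Q$ and is invariant under conjugation. Choose a neighborhood $U$ of the segment on which $z\in\mathcal E$ and which avoids $\lambda_\mp+\R_-$. It can be taken independent of $\ell$. Since $G(z)$ vanishes to order at least $k$ at $s=\lambda$, there are holomorphic functions $f_0,g_0$ on $U$ such that, on $U\cap\C_+$,
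\[
I(s)=\begin{cases}
(s-\lambda)^{\frac{d-3}2}f_0(s)+g_0(s)&\text{if $d$ is even},\\[2pt]
(s-\lambda)^{\frac{d-3}2}\ln(s-\lambda)f_0(s)+g_0(s)&\text{if $d$ is odd}.
\end{cases}
\]
By~\eqref{e:modes}, $M_\xi$ is a sum of derivatives of order at most $d-1$ of such functions. The lowest power of $s-\lambda$ that can occur is $\frac{d-3}2-(d-1)=-\frac{d+1}2$. When $d$ is odd, the coefficient of the logarithm remains holomorphic, since it is a derivative of $(s-\lambda)^kf_0$. Hence $M_\xi$ has the form~\eqref{e:form}. \qed

\appendix

\section{An example concerning the domain in Theorem~\ref{t:main2}}\label{a:example}

We show that the function $f$ in~\eqref{e:form} need not extend holomorphically along $\lambda+[0,\infty)$. Let $d=2$, $K_0=\{0\}$ and $\gamma(u):=1+\kappa/(u^4+4)$. Let $K$ be the image of the ellipse $\{x_1^2+x_2^2/4\leq1\}$ under the analytic diffeomorphism $(x_1,x_2)\mapsto(x_1,\gamma(x_1)x_2)$. For small $\kappa>0$, this is a symmetric analytic strictly convex body. It contains the ellipse, so $h(\xi)\geq(\xi_1^2+4\xi_2^2)^{1/2}$. The only $\xi\in\Z^2$ with $h(\xi)=1$ are therefore $(\pm1,0)$.

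From $e^{-s\rho}=s\int_0^\infty e^{-st}\mathbf 1_{tK}\,dt$, we get
\[
M_{(\pm1,0)}(s)=s\,\partial_s^2\int_K\frac{dx}{s-ix_1}=s\,\partial_s^2\int_0^\pi\frac{4\gamma(\cos\beta)\sin^2\beta}{s-i\cos\beta}\,d\beta.
\]
Apply the identity~\eqref{e:subtract} to the last integral, with $j=0$, $G(u)=4\gamma(u)(1-u^2)$ and $z=-is$. Together with Lemma~\ref{l:sum}, it shows that $\cP(s)-(s-i)^{-3/2}f_*(s)$ is holomorphic near $\lambda=i$, where
\[
f_*(s):=\frac{2s}{\pi}\,(s-i)^{3/2}\,\partial_s^2\Big(\gamma(s)\sqrt{s-i}\sqrt{s+i}\Big).
\]
The function $f_*$ is holomorphic near $i$ and meromorphic on $\C_+$. Since $\sqrt{s-i}$ is not meromorphic at $i$, any decomposition~\eqref{e:form} has $f=f_*$ near $i$. But $(1+i)^4=-4$, so $f_*$ has a pole of order three at $\lambda+1$.

\end{document}
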